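\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Num}{\mathcal{N}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\Wi}{\mathcal{W}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\CE}{\mathsf{E}}
\newcommand{\TT}{\mathsf{T}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Unification of mutual free information below the speed $N^2$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the microstates and non-microstates approaches to mutual free information agree for compressions of rank $k=o(N)$.
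Let matrix approximations to finitely many hyperfinite algebras be conjugated by independent $N\times N$ Haar unitaries, and compress all words in them to a subspace of dimension $k$.
The joint law of the compressions satisfies a full large deviation principle at speed $kN$.
At every law which matrices can approximate, the rate is one half of the integral of the Fisher information along the liberation process.
No regularity or convexity is assumed.
The main step is a determinant formula for this integral, valid with coefficients in any tracial von Neumann algebra.
\end{abstract}

\maketitle

\section{Introduction.}

Voiculescu defined the mutual free information $i^*$ of a family of algebras in \cite{V6}, by conjugating them with free unitary Brownian motions and integrating a Fisher information along the resulting liberation process.
Its microstates counterpart is the orbital free entropy $\chi_{\mathrm{orb}}$, introduced for hyperfinite algebras by Hiai, Miyamoto, and Ueda \cite{HMU}.
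This measures, at speed $N^2$, the probability that randomly rotated matrices land near a given joint law.
The unification problem asks whether that probability has a limiting exponential rate, and whether $i^*=-\chi_{\mathrm{orb}}$.
It is the analogue of the problem of identifying the free entropies $\chi$ and $\chi^*$ \cite{Vsurvey}.

Positive results on $i^*=-\chi_{\mathrm{orb}}$ have centred on two projections \cite{CK,IU,Hamdi}, where the joint law reduces to a measure on an interval.
In general there are large deviation upper bounds, due to Biane, Capitaine, and Guionnet \cite{BCG} for Hermitian Brownian motion and to Ueda \cite{Ueda} for matrix liberation.
Equality cannot be taken for granted: OpenAI has recently produced a tuple with $-\infty<\chi<\chi^*$ \cite{OAI}.
As Jekel explains in \cite{Jekel}, the matrices in such an example carry structure which the free Fisher information does not detect.

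Charlesworth \cite{Ch} extended liberation to pairs of faces, characterised conditional bi-freeness by alternating moments, and proposed to develop mutual information beyond the tracial setting.
In this note we do so for conditional freeness, and find that the unification problem then has a complete positive answer.
Let $\pi_N$ be the representation of a free product obtained by rotating each factor by an independent Haar unitary, let $V:\C^k\to\C^N$ be an isometry, and put $\varphi_N=V^*\pi_N(\cdot)V$.
Theorem~\ref{thm:main} says that whenever $k=o(N)$,
$$\Prob(\varphi_N\approx\varphi)\approx\exp\left(-\frac{kN}{2}\int_0^\infty\Phi^*(\varphi_t)\,dt\right),$$
with matching upper and lower bounds.
Here $\varphi_t$ and $\Phi^*$ are Voiculescu's liberation process and Fisher information, taken to first order in the trace of the compression.
When $k\to\infty$, $\varphi$ may be any unital completely positive map into any Connes embeddable algebra.
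Embeddability is thus the only obstruction to unification at these speeds.

The closest earlier work is the theory of annealed almost periodic entropy \cite{Austin,ABS}.
For fixed $k$ and Haar random representations of a free group, it gives a large deviation principle whose rate is a determinantal version of Bowen's $f$-invariant \cite{Bowen}.
Our functionals $I_\ell$ are modelled on that formula.
The use of independent Verblunsky coefficients follows \cite{ABS}, and goes back in one variable to \cite{KN,GNR}.
Related results on spherical integrals of sublinear rank and on extreme eigenvalues appear in \cite{HK,GHR}.

Our main contribution is the identification of the rate with the integral of the Fisher information.
The difficulty is that, once the free product grows exponentially, the words of length exactly $\ell$ form a positive proportion of those of length at most $\ell$.
The derivative of $I_\ell$ therefore contains a boundary term which cannot be dismissed by counting.
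We bound that term by a multiple of $\ell$ times the increment of the truncated Fisher information, and use the fact that these increments are summable.

Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:formula} defines the mutual information and proves the determinant formula.
Section~\ref{sec:micro} treats the random matrices and proves the main theorem.

\section{Preliminaries.}
\label{sec:prelim}

Fix $n\geq1$.
For $1\leq i\leq n$, let $A_i$ be the union of an increasing sequence of finite dimensional $C^*$-algebras $A_i^{(m)}$ with a common unit, and let $\tau_i$ be a faithful tracial state on $A_i$.
Every separable hyperfinite tracial von Neumann algebra is generated by such a union.
Let $\A$ be the algebraic unital free product of the $A_i$, with free product trace $\tau$ and inner product $\tau(x^*y)$.
The subalgebra generated by $A_1^{(m)},\ldots,A_n^{(m)}$ will be called a \emph{finite stage}.

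Put $A_i^\circ=\ker\tau_i$.
A \emph{reduced word} of length $|x|=p$ is a product $x=a_1\cdots a_p$ with $a_j\in A^\circ_{i_j}$ and $i_j\neq i_{j+1}$; the unit has length $0$.
The number operator $\Num$ multiplies each reduced word by its length.
Let $\A_i^+$ be the span of the reduced words beginning in $A_i^\circ$, let $\A_i^-$ be the span of the others, and let $e_i$ be the orthogonal projection onto $\A_i^+$.
Multiplication is an isometry of $A_i\otimes\A_i^-$ onto $\A$, and it takes $A_i^\circ\otimes\A_i^-$ onto $\A_i^+$.

Let $Q$ be a von Neumann algebra with a faithful normal tracial state $\tr$.
A \emph{form} is a sesquilinear map $K:\A\times\A\to Q$, and is \emph{positive} if all matrices $[K(x_a,x_b)]$ are positive.
For a finite dimensional $X\subset\A$, we write $K_X\in\operatorname{End}(X)\otimes Q$ for the matrix of $K$ in an orthonormal basis.
The trace $\Tr$ on this algebra is normalised by $\Tr1=\dim X$.
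If $K$ is a form on $\A_i^-$, then $1\otimes K$ denotes the form $(ax,by)\mapsto\tau(a^*b)K(x,y)$, where $a,b\in A_i$ and $x,y\in\A_i^-$.

\begin{defn}
A \emph{compression} is a unital linear map $\varphi:\A\to Q$ whose \emph{Gram form} $G(x,y)=\varphi(x^*y)$ is positive.
Its \emph{law} is the family of moments $\tr(\varphi(x_1)\cdots\varphi(x_p))$.
A \emph{neighbourhood} of $\varphi$ is the set of compressions, with any target, for which finitely many specified moments lie within a specified distance of those of $\varphi$.
\end{defn}

As $\A$ is spanned by unitaries, $\|\varphi(x)\|$ is bounded by a constant depending only on $x$.
The basic example is $\varphi(x)=pxp$, where $p$ is a projection in a tracial von Neumann algebra $M$ containing the $A_i$, and $Q=pMp$.
When $Q=\C$, the triple $(\A,\varphi,\tau)$ is a two-state probability space in the sense of \cite{BLS}.

We use the following standard facts about a positive invertible element $G$ of a von Neumann algebra with a finite trace.
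Along a differentiable path, $(\Tr\log G)'=\Tr(G^{-1}G')$.
If $G$ is written as a $2\times2$ block matrix, the \emph{Schur complement} of $G_{11}$ is $C=G_{22}-G_{21}G_{11}^{-1}G_{12}$, and
\begin{equation}\label{eq:schur}
\Tr\log G=\Tr\log G_{11}+\Tr\log C,\qquad G^{-1}\geq G_{11}^{-1}\oplus0.
\end{equation}
The first identity comes from the multiplicativity of the Fuglede--Kadison determinant \cite{FK}.

\section{A determinant formula for the mutual information.}
\label{sec:formula}

Given a compression $\varphi$, let $H$ be the separated completion of $\A\otimes Q$ under $\langle x\otimes a,y\otimes b\rangle=\tr(a^*\varphi(x^*y)b)$.
This is a right $Q$-module, and the maps $v_x:L^2(Q)\to H$, $b\mapsto x\otimes b$, satisfy $v_x^*v_y=\varphi(x^*y)$.
The commutant of the right action has a canonical semifinite trace, determined by $\Tr(v_yqv_x^*)=\tr(q\varphi(x^*y))$ for $q\in Q$.
We write $\|\cdot\|_2$ for the associated norm.

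\begin{defn}\label{def:info}
The \emph{liberation process} of $\varphi$ is $\varphi_t=\varphi\circ e^{-t\Num}$.
Its $i$-th \emph{liberation gradient} is the element $J_i$ of the $L^2$-space of the commutant, if there is one, for which
\begin{equation}\label{eq:gradient}
v_x^*J_iv_y=\varphi((e_ix)^*y)-\varphi(x^*e_iy)\qquad(x,y\in\A).
\end{equation}
Set $\Phi^*(\varphi)=\sum_i\|J_i\|_2^2$, with the value $+\infty$ if some $J_i$ does not exist, and
$$i^*(\varphi)=\frac12\int_0^\infty\Phi^*(\varphi_t)\,dt.$$
\end{defn}

Lemmas~\ref{lem:forms} and~\ref{lem:fisher} will show that $\varphi_t$ is a compression and that the integrand is measurable.
Taking $x=1$ in \eqref{eq:gradient} shows that the gradients all vanish only when $\varphi=\tau$, that is, when the algebras are free with the prescribed marginals.

\begin{rem}
We explain why these are Voiculescu's definitions; the proofs do not use this remark.
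Take $Q=\C$, and conjugate the $A_i$ by free unitary Brownian motions $U_i(t)$ which are conditionally free from $\A$ and have the same joint law under both states.
In a conjugated reduced word $x$, split each factor $U_i$, $U_i^*U_j$, or $U_j^*$ into its mean and its centred part.
The alternating moment condition for conditional freeness \cite{BLS,Ch} kills every term with a centred part, leaving $e^{-t|x|}\varphi(x)$.

For the gradient, suppose that the $A_i$ are free in $(M,\tau)$ and that $\varphi(x)=pxp$ with $\tau(p)=\alpha$.
Voiculescu's gradient $j_i$ satisfies $\tau(j_ib)=(\tau\otimes\tau)(\delta_ib)$.
Here the derivation $\delta_i$ sends $a\in A_i$ to $a\otimes1-1\otimes a$, and annihilates $p$ and the other algebras.
Take $b=yqx^*$, where $q$ is a product of elements $pwp$.
Terms in which $\delta_i$ falls on $q$ have a $p$ in each tensor factor, so they are $O(\alpha^2)$.
Since $(\tau\otimes\mathrm{id})\delta_iy=-e_iy$, the remaining terms add up to $\alpha\tr\big(q[\varphi((e_ix)^*y)-\varphi(x^*e_iy)]\big)$.
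Thus \eqref{eq:gradient} is the defining relation of $j_i$ at order $\alpha$.
\end{rem}

\subsection{Estimates along the liberation process.}

For the rest of this section the $A_i$ are finite dimensional unless we say otherwise.
Let $\A_\ell$ be the span of the reduced words of length at most $\ell$, and put
$$W_{i,\ell}=\A_\ell\cap\A_i^-,\qquad T_{i,\ell}=A_iW_{i,\ell}.$$
Then $W_{i,\ell}\subset\A_\ell\subset T_{i,\ell}\subset\A_{\ell+1}$.
Let $G$ now denote the Gram form of $\varphi_t$, and define
$$\Theta(x,y)=\varphi_t\big((\Num x)^*y+x^*\Num y-\Num(x^*y)\big),$$
so that
\begin{equation}\label{eq:Gprime}
G'=\Theta-\Num G-G\Num.
\end{equation}
That $e^{-t\Num}$ preserves positivity goes back to Haagerup \cite{Haagerup} in the case of free groups.
We need a quantitative version.

\begin{lem}\label{lem:forms}
Let $t>0$.
The form $\Theta$ is block diagonal for $\A=\C1\oplus\bigoplus_i\A_i^+$ and vanishes on $\C1$.
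On $\A_\ell$ we have
$$0\leq\Theta\leq c_\ell(t)\,G,\qquad c_\ell(t)=\frac{2\ell}{1-e^{-t}}.$$
Moreover $G_{\A_\ell}\geq\varepsilon$ for some $\varepsilon>0$ which does not depend on $\varphi$ or $Q$.
\end{lem}

\begin{proof}
Put $r=e^{-t}$ and $M(x,y)=\varphi((r^{\Num}x)^*r^{\Num}y)$, which is a positive form, and let $K=G-M$.
If two reduced words $x,y$ begin in different algebras, or one of them is $1$, then $x^*y$ is reduced of length $|x|+|y|$.
Hence $K(x,y)=\Theta(x,y)=0$ in these cases.

Now let $x,y\in\A_i^-$ be reduced words and let $c\in A_i$.
Since $x^*(c-\tau(c))y$ is reduced of length $|x|+|y|+1$,
\begin{align}
\varphi_t(x^*cy)&=r^{|x|+|y|+1}\varphi(x^*cy)+\tau(c)(G-rM)(x,y),\notag\\
\frac{d}{dt}\varphi_t(x^*cy)&=-(|x|+|y|+1)\varphi_t(x^*cy)+\tau(c)(G+\Theta)(x,y).\label{eq:hub}
\end{align}
Taking $c=a^*b$ with $a,b\in A_i^\circ$, we obtain on $\A_i^+=A_i^\circ\otimes\A_i^-$ the recursions
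\begin{equation}\label{eq:rec}
K=(r^{-1}-1)M+1\otimes\widetilde K,\qquad\Theta=G+1\otimes(G+\Theta),
\end{equation}
where $\widetilde K=K+(1-r)M$.

We show by induction that $K\geq0$ and $0\leq\Theta\leq c_\ell K$ on $\A_\ell$.
This suffices for the first inequality, as $K\leq G$, and it is trivial for $\ell=0$.
If it holds for $\ell$, then on $W_{i,\ell}$ we have $0\leq(1-r)G\leq\widetilde K$ and $0\leq\Theta\leq c_\ell\widetilde K$.
On $A_i^\circ W_{i,\ell}$, the first recursion gives $K\geq1\otimes\widetilde K\geq0$.
It also gives $K\geq(r^{-1}-1)M$, which rearranges to $K\geq(1-r)G$.
The second recursion then yields
$$0\leq\Theta\leq\frac1{1-r}K+\left(\frac1{1-r}+c_\ell\right)K=c_{\ell+1}K.$$
By block diagonality the claim follows on $\A_{\ell+1}$.

Finally, $G_{\A_0}=1$.
Suppose $G_{\A_\ell}\geq\varepsilon$, and let $f$ project $\A_{\ell+1}$ onto the orthogonal complement of $1$.
On $\A_{\ell+1}$ the preceding bounds give $G\geq K\geq(1-r)\varepsilon f$.
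Also $1-f=(1-f)G(1-f)\leq2G+2\|G\|f$.
Together these bound $G_{\A_{\ell+1}}$ from below.
\end{proof}

Let $X\subset\A$ be finite dimensional and $e_i$-invariant, and put $W=X\cap\A_i^-$.
Write $S_X$ for the corner of $G_X^{-1}$ corresponding to $W$, and define
$$\psi_i(X)=\Tr(S_XG_W)-\dim W.$$

\begin{lem}\label{lem:fisher}
For $t>0$ the numbers $\psi_i(X)$ are non-negative and increase with $X$, and $\frac12\Phi^*(\varphi_t)=\sum_i\sup_X\psi_i(X)$.
This holds also when the $A_i$ are infinite dimensional.
\end{lem}

\begin{proof}
The space $X$ lies in a finite stage, so $G_X$ is invertible by Lemma~\ref{lem:forms}.
Let $v_X:X\otimes L^2(Q)\to H$ be assembled from the maps $v_x$ for $\varphi_t$.
Then $u=v_XG_X^{-1/2}$ is an isometry; let $P_X=uu^*$.
Relation \eqref{eq:gradient} for $x,y\in X$ says precisely that $P_XJ_iP_X$ equals
$$J_X:=u(F-F^*)u^*,\qquad F=G_X^{1/2}(1-e_i)G_X^{-1/2}.$$
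As $F$ is idempotent, $\|J_X\|_2^2=2\Tr F^*F-2\Tr F=2\psi_i(X)$.
If $X\subset X'$ then $J_X=P_XJ_{X'}P_X$ is an orthogonal projection of $J_{X'}$ in $L^2$.
Since $P_X\uparrow1$, the gradient exists if and only if the net $(J_X)$ is bounded in $L^2$, and it is then the limit of that net.
\end{proof}

By monotone convergence, it follows that in general $i^*(\varphi)$ is the supremum of the mutual informations of the restrictions of $\varphi$ to finite stages.

\begin{exam}
Let $\mu$ be a probability measure on a product of two finite sets, with marginals $\mu_1,\mu_2$ of full support.
Take $n=1$, let $A_1$ be the algebra of functions on the product, and put $\tau=\mu_1\otimes\mu_2$ and $\varphi=\mu$.
Then $\varphi_t=e^{-t}\mu+(1-e^{-t})\mu_1\otimes\mu_2$, which is the bi-free liberation of a commuting pair found in \cite{Ch}.
If $h_t=d\varphi_t/d\tau$, Lemma~\ref{lem:fisher} gives $\frac12\Phi^*(\varphi_t)=\tau(h_t^{-1})-1=\frac{d}{dt}\tau(\log h_t)$.
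So $i^*(\varphi)=-\tau(\log h_0)$, the relative entropy of $\mu_1\otimes\mu_2$ with respect to $\mu$.
\end{exam}

\subsection{The truncated entropies.}

In this subsection $\varphi$ is a compression whose Gram matrices $G_{T_{i,\ell}}$ are invertible.
The matrix $G_{T_{i,\ell}}$ commutes with left multiplication by $A_i$, so it lies in $A_i^{\mathrm{op}}\otimes\operatorname{End}(W_{i,\ell})\otimes Q$.
On this algebra, taking the corner corresponding to $W_{i,\ell}$ is the conditional expectation $\CE=\tau_i\otimes\mathrm{id}$, and $\Tr\circ\,\CE$ is a trace.
Define
$$D(X)=\Tr\log G_X,\qquad L_{i,\ell}=\Tr\CE\log G_{T_{i,\ell}},\qquad I_\ell(\varphi)=(n-1)D(\A_\ell)-\sum_{i=1}^nL_{i,\ell}.$$

We next write $I_\ell$ as a sum of non-negative terms.
Let $Y_{i,\ell}\subset\A_i^+$ and $Z_{i,\ell}\subset\A_i^-$ be spanned by the reduced words of length exactly $\ell$.
With $T_{i,-1}=0$, we have
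$$T_{i,\ell}=\A_\ell\oplus Y_{i,\ell+1}=T_{i,\ell-1}\oplus A_iZ_{i,\ell},\qquad\A_\ell=T_{i,\ell-1}\oplus Z_{i,\ell}.$$
There are two kinds of Schur complement to consider.
\begin{itemize}
\item For $\ell\geq1$, let $C_\ell$ be the Schur complement of $G_{\A_{\ell-1}}$ in $G_{\A_\ell}$.
It acts on $\bigoplus_iY_{i,\ell}$, and here we let $\CE$ denote the block diagonal part.
The $i$-th block of $\CE C_\ell$ is the Schur complement of $G_{\A_{\ell-1}}$ in $G_{T_{i,\ell-1}}$.
\item For $\ell\geq0$, let $C_{i,\ell}$ be the Schur complement of $G_{T_{i,\ell-1}}$ in $G_{T_{i,\ell}}$.
It lies in $A_i^{\mathrm{op}}\otimes\operatorname{End}(Z_{i,\ell})\otimes Q$, and here $\CE=\tau_i\otimes\mathrm{id}$.
Then $\CE C_{i,\ell}$ is the Schur complement of $G_{T_{i,\ell-1}}$ in $G_{\A_\ell}$.
\end{itemize}
In either case put $R=(\CE C)^{-1/2}C(\CE C)^{-1/2}$ and
$$\Lambda(R)=-\Tr\CE\log R=\Tr\log\CE C-\Tr\CE\log C.$$
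We call $R_\ell$ and the $R_{i,\ell}$ the \emph{coefficients of level $\ell$}.
Since $\CE R=1$ and $\log R\leq R-1$, we have $\Lambda(R)\geq0$.

\begin{lem}\label{lem:coeff}
The number $I_\ell(\varphi)$ is the sum of $\Lambda(R)$ over the coefficients of level at most $\ell$; in particular it increases with $\ell$.
These coefficients determine $G_{\A_\ell}$ by a fixed finite sequence of matrix operations, inverses, and square roots.
If their spectra lie in a fixed compact subset of $(0,\infty)$, the same is true of every matrix whose inverse or square root is taken.
\end{lem}

\begin{proof}
Write $D_\ell=D(\A_\ell)$.
By \eqref{eq:schur}, for $\ell\geq1$,
\begin{align*}
\Lambda(R_\ell)&=\sum_i\big(D(T_{i,\ell-1})-D_{\ell-1}\big)-(D_\ell-D_{\ell-1}),\\
\Lambda(R_{i,\ell})&=\big(D_\ell-D(T_{i,\ell-1})\big)-(L_{i,\ell}-L_{i,\ell-1}).
\end{align*}
These add up to $I_\ell-I_{\ell-1}$, and $I_0=\sum_i\Lambda(R_{i,0})$.

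For the reconstruction, start from $G_{\A_0}=1$ and suppose $G_{\A_\ell}$ is known.
It contains $G_{T_{i,\ell-1}}$ and determines $\CE C_{i,\ell}$.
It also determines the block between $T_{i,\ell-1}$ and $A_iZ_{i,\ell}$, because $G(x,az)=G(a^*x,z)$.
So $R_{i,\ell}$ supplies the only missing ingredient of $G_{T_{i,\ell}}$, namely the Schur complement.
The matrices $G_{T_{i,\ell}}$ in turn determine $\CE C_{\ell+1}$ and the blocks between $\A_\ell$ and each $Y_{i,\ell+1}$, so $R_{\ell+1}$ determines $G_{\A_{\ell+1}}$.
Each step builds a block matrix from a corner, an off-diagonal block, and a Schur complement, and the spectral bounds follow by induction.
\end{proof}

\subsection{The formula.}

Write $\Psi_\ell(t)=\sum_i\psi_i(\A_\ell)$, computed for $\varphi_t$.
By Lemma~\ref{lem:fisher}, $\Psi_\ell(t)$ increases to $\frac12\Phi^*(\varphi_t)$.

\begin{prop}\label{prop:diff}
For every compression $\varphi$ and every $t>0$,
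$$\Psi_\ell(t)\leq-\frac{d}{dt}I_\ell(\varphi_t)\leq\Psi_{\ell+1}(t)+\frac{2\ell}{1-e^{-t}}\big(\Psi_{\ell+1}(t)-\Psi_\ell(t)\big).$$
\end{prop}

\begin{proof}
Abbreviate $W_i=W_{i,\ell}$ and $T_i=T_{i,\ell}$.
Let $S_i$ and $\widehat S_i$ be the $W_i$-corners of $G_{\A_\ell}^{-1}$ and $G_{T_i}^{-1}$.
As $\A_\ell\subset T_i$, \eqref{eq:schur} gives $S_i\leq\widehat S_i$.

By \eqref{eq:Gprime}, $D(\A_\ell)'=\Tr(G_{\A_\ell}^{-1}\Theta_{\A_\ell})-2\Tr\Num|_{\A_\ell}$.
Both $\Theta$ and $\Num$ are block diagonal and vanish on $\C1$, and each block $\A_\ell\cap\A_j^+$ lies in exactly $n-1$ of the spaces $W_i$.
Therefore
$$(n-1)D(\A_\ell)'=\sum_i\big(\Tr(S_i\Theta_{W_i})-2\Tr\Num|_{W_i}\big).$$

With $\Num_i=1\otimes\Num|_{W_i}$, equation \eqref{eq:hub} reads
$$G_{T_i}'=1\otimes(G+\Theta)_{W_i}-\Num_iG_{T_i}-G_{T_i}\Num_i-G_{T_i}.$$
Every term lies in the algebra on which $\Tr\circ\,\CE$ is a trace, and $\CE(G_{T_i}^{-1})=\widehat S_i$.
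Hence
$$L_{i,\ell}'=\Tr\big(\widehat S_i(G+\Theta)_{W_i}\big)-2\Tr\Num|_{W_i}-\dim W_i.$$
Subtracting, we find
$$-\frac{d}{dt}I_\ell(\varphi_t)=\sum_i\psi_i(T_i)+\sum_i\Tr\big((\widehat S_i-S_i)\Theta_{W_i}\big).$$
By Lemma~\ref{lem:forms},
$$0\leq\Tr\big((\widehat S_i-S_i)\Theta_{W_i}\big)\leq c_\ell(t)\Tr\big((\widehat S_i-S_i)G_{W_i}\big)=c_\ell(t)\big(\psi_i(T_i)-\psi_i(\A_\ell)\big).$$
The result follows from $\psi_i(\A_\ell)\leq\psi_i(T_i)\leq\psi_i(\A_{\ell+1})$.
\end{proof}

\begin{thm}\label{thm:debruijn}
Let the $A_i$ be finite dimensional, and let $\varphi$ be a compression into an arbitrary tracial von Neumann algebra.
Then for every $t>0$,
$$\frac12\int_t^\infty\Phi^*(\varphi_s)\,ds=\lim_{\ell\to\infty}I_\ell(\varphi_t)\in[0,\infty].$$
Consequently $i^*(\varphi)=\sup_{\ell\geq0,\,t>0}I_\ell(\varphi_t)$.
If all Gram matrices of $\varphi$ are invertible, then $i^*(\varphi)$ is the sum of $\Lambda(R)$ over all its coefficients.
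\end{thm}

\begin{proof}
As $s\to\infty$ the Gram matrices of $\varphi_s$ tend to $1$ in norm, so $I_\ell(\varphi_s)\to0$.
Put $d_\ell=\int_t^\infty(\Psi_{\ell+1}-\Psi_\ell)\,ds\geq0$.
Integrating Proposition~\ref{prop:diff} gives
$$\int_t^\infty\Psi_\ell\,ds\leq I_\ell(\varphi_t)\leq i^*(\varphi_t)+\frac{2\ell\,d_\ell}{1-e^{-t}}.$$
The left side increases to $i^*(\varphi_t)$, which settles the case where that quantity is infinite.
Otherwise $\sum_\ell d_\ell\leq i^*(\varphi_t)<\infty$, and so $\liminf_\ell\ell\,d_\ell=0$.
Since $I_\ell(\varphi_t)$ increases with $\ell$, its limit is $i^*(\varphi_t)$.

Letting $t\downarrow0$ gives the second assertion.
For the third, Proposition~\ref{prop:diff} and continuity give $I_\ell(\varphi)=\sup_{t>0}I_\ell(\varphi_t)$, and Lemma~\ref{lem:coeff} applies.
\end{proof}

The formula also yields a logarithmic Sobolev inequality, which is not needed in the next section.

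\begin{cor}
For arbitrary $A_i$ as in Section~\ref{sec:prelim} and $t>0$, we have $i^*(\varphi_t)\leq\frac12\Phi^*(\varphi_t)$ and $i^*(\varphi_t)\leq e^{-t}i^*(\varphi)$.
\end{cor}

\begin{proof}
It is enough to treat a finite stage.
Put $X_j=\C1\oplus\bigoplus_{i\leq j}(\A_\ell\cap\A_i^+)$.
A Schur complement decreases when the eliminated block is enlarged, so $D(\A_\ell)-D(W_i)\leq D(X_i)-D(X_{i-1})$.
Summing gives $(n-1)D(\A_\ell)\leq\sum_iD(W_i)$.
Operator concavity of the logarithm gives $-L_{i,\ell}\leq\Tr\log\widehat S_i$.
Thus
$$I_\ell(\varphi_t)\leq\sum_i\Tr\log\big(\widehat S_i^{1/2}G_{W_i}\widehat S_i^{1/2}\big)\leq\sum_i\psi_i(T_i)\leq\tfrac12\Phi^*(\varphi_t).$$
Let $\ell\to\infty$ for the first inequality, and integrate it for the second.
\end{proof}

\section{A microstates characterisation of the mutual information.}
\label{sec:micro}

Let $N$ tend to infinity through any set of integers.
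Suppose we are given unital $*$-homomorphisms $\rho_{i,N}:A_i^{(m(N))}\to M_N(\C)$, where $m(N)\to\infty$, whose normalised traces converge pointwise to $\tau_i$.
Let $U_1,\ldots,U_n$ be independent Haar unitaries, and let $\pi_N$ be the representation of the corresponding finite stage given by $\pi_N(a)=U_i\rho_{i,N}(a)U_i^*$ on the $i$-th algebra.
Let $k=k(N)=o(N)$ be either constant or tending to infinity, fix isometries $V:\C^k\to\C^N$, and put
$$\varphi_N(x)=V^*\pi_N(x)V\in M_k(\C).$$
For any neighbourhood $\Ob$, the event $\{\varphi_N\in\Ob\}$ makes sense once $N$ is large.

\subsection{The random coefficients.}

In this subsection we work in one finite stage.
By an \emph{admissible} random matrix we mean a sequence of the following kind.
Fix finitely many weights $w_\sigma>0$.
Let $\B=\bigoplus_\sigma M_{q_\sigma}(\C)$, with $q_\sigma=O(k)$, carry the trace $\TT=\sum_\sigma w_\sigma\Tr_\sigma$ and a $\TT$-preserving conditional expectation $\CE$.
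Let $\Xi_\sigma$ be independent $m_\sigma\times q_\sigma$ matrices of standard complex Gaussians, where $m_\sigma/N\to w_\sigma$.
The random matrix is
$$R=(\CE\Wi)^{-1/2}\Wi(\CE\Wi)^{-1/2},\qquad\Wi=\bigoplus_\sigma\frac{\Xi_\sigma^*\Xi_\sigma}{Nw_\sigma}.$$

\begin{lem}\label{lem:indep}
Fix $\ell$.
For large $N$, the coefficients of $\varphi_N$ of level at most $\ell$ are almost surely defined, and they are independent.
Each has the law of an admissible matrix, with $k\Lambda(R)=-\TT\log R$.
\end{lem}

\begin{proof}
We first note two sources of admissible matrices.
Recall that $\Xi(\Xi^*\Xi)^{-1/2}$ is a uniformly random isometry when $\Xi$ is Gaussian.

(a) If $y_1,\ldots,y_n$ are independent uniform isometries of rank $O(k)$ into $\C^{N-O(k)}$, then $[y_i^*y_j]$ is admissible.
Here there is one weight, equal to $1$, and $\CE$ is the block diagonal part.

(b) Let $A_i=\bigoplus_\sigma M_{d_\sigma}(\C)$, let $w_\sigma$ be the trace of a minimal projection in the summand $\sigma$, and let $\rho$ be a representation with multiplicities $m_\sigma\sim Nw_\sigma$.
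If $z$ is a uniform isometry from $\C^p$ into its space, with $p=O(k)$, then the Gram matrix of the map $a\otimes\xi\mapsto\rho(a)z\xi$ is admissible.
To see this, replace $z$ by $N^{-1/2}\Xi$, and reshape the component of $\Xi$ in $\C^{d_\sigma}\otimes\C^{m_\sigma}$ as an $m_\sigma\times d_\sigma p$ matrix $\Xi_\sigma$.
In $L^2(A_i)=\bigoplus_\sigma\C^{d_\sigma}\otimes\C^{d_\sigma}$ the unit is $\bigoplus_\sigma\sqrt{w_\sigma}\sum_j\epsilon_j\otimes\epsilon_j$, where $(\epsilon_j)$ is the standard basis.
The Gram matrix is therefore $\Wi\in A_i^{\mathrm{op}}\otimes M_p(\C)$, and $(\tau_i\otimes\mathrm{id})\Wi=N^{-1}\Xi^*\Xi$.
Normalising $\Xi$ to an isometry gives $R$.

For $X\subset\A$ let $H(X)\subset\C^N$ be the span of the ranges of $\pi_N(x)V$, $x\in X$.
Let $\F_j$ be the $\sigma$-algebra generated by $\pi_N(x)V$, $x\in\A_j$.
The space $H(T_{i,j-1})$ is invariant under $A_i$, and both it and the action on it are $\F_j$-measurable.
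Let $\pi_{i,j}$ be the action of $A_i$ on its orthogonal complement.
We prove by induction that $G_{\A_j}$ is almost surely invertible and that, given $\F_j$, the representations $\pi_{1,j},\ldots,\pi_{n,j}$ are independent and unitarily invariant in law.
This is clear for $j=0$.

Assume it for $j$.
Then $H(T_{i,j-1})$ is a sum of $k\dim W_{i,j-1}$ copies of $L^2(A_i)$.
So the multiplicities of $\pi_{i,j}$ are deterministic, and differ by $O(k)$ from those of $\rho_{i,N}$.
Project the map $x\otimes\xi\mapsto\pi_N(x)V\xi$, defined on $Z_{i,j}\otimes\C^k$, onto $H(T_{i,j-1})^\perp$.
Multiplying by $(\CE C_{i,j})^{-1/2}$ gives an $\F_j$-measurable isometry $z_i$.
The coefficient $R_{i,j}$ is the Gram matrix of
$$O_i:a\otimes\xi\mapsto\pi_{i,j}(a)z_i\xi.$$
By (b), given $\F_j$ the $R_{i,j}$ are independent and admissible, with laws which do not depend on the conditioning.
In particular $G_{T_{i,j}}$ is almost surely invertible.

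In the same way, project the vectors indexed by $Y_{i,j+1}\otimes\C^k$ onto $H(\A_j)^\perp$ and normalise them, obtaining an isometry $y_i$.
Then $R_{j+1}=[y_a^*y_b]$.
Given $\F_j$, the pair $(R_{i,j},y_i)$ depends only on $\pi_{i,j}$.
Conjugating $\pi_{i,j}$ by a unitary of $H(\A_j)^\perp$, extended by the identity on the range of $z_i$, fixes $R_{i,j}$ and rotates $y_i$.
Hence, given $\F_j$ and the $R_{i,j}$, the $y_i$ are independent and uniform.
By (a), $R_{j+1}$ is admissible and independent of the earlier coefficients, and $G_{\A_{j+1}}$ is almost surely invertible.

Finally, $\F_{j+1}$ is generated by $\F_j$ and the $O_i$.
Each $O_i$ observes $\pi_{i,j}$ alone, so conditional independence persists.
The observation is equivariant under the compact group just used, so the conditional law given $O_i$ is invariant under the stabiliser of $O_i$.
That stabiliser is the unitary group of $H(T_{i,j})^\perp$, which completes the induction.
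\end{proof}

\begin{lem}\label{lem:wishart}
Let $R$ be admissible.
\begin{enumerate}
\item For $0<\theta<1$, we have $\Ex\exp(-\theta N\,\TT\log R)\leq e^{o(kN)}$.
\item Suppose $R^{(N)}\in\B$ is positive, with $\CE R^{(N)}=1$ and spectrum in a fixed compact subset of $(0,\infty)$.
Then for every $\delta>0$,
$$\log\Prob(\|R-R^{(N)}\|<\delta)\geq N\,\TT\log R^{(N)}-o(kN).$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $-\TT\log R=\TT\log\CE\Wi-\TT\log\Wi\leq\TT(\Wi-1-\log\Wi)$, and the right side is a sum over independent blocks.
Consider one block, and put $\nu=Nw_\sigma$.
The Wishart matrix $S=\Xi^*\Xi$ has density proportional to $(\det S)^{m-q}e^{-\Tr S}$.
So this block contributes to the exponential moment the factor
$$\prod_{j=0}^{q-1}e^{-\theta\nu}\nu^{\theta\nu}(1-\theta)^{-(m-\theta\nu)}\frac{\Gamma(m-j-\theta\nu)}{\Gamma(m-j)}.$$
Uniformly in $j$ we have $m-j=\nu+o(N)$.
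By Stirling's formula, the logarithm of the ratio of Gamma functions is
$$-\theta\nu\log\nu+\theta\nu+(1-\theta)\nu\log(1-\theta)+o(N).$$
Each of the $q=O(k)$ factors is thus $e^{o(N)}$.

(2) Let $\widetilde\Prob$ be the law obtained on replacing each $\Xi_\sigma$ by $\Xi_\sigma(R^{(N)}_\sigma)^{1/2}$.
Under $\Prob$ we have $\|\Wi-1\|\to0$ in probability, since $q_\sigma/m_\sigma\to0$.
So the event $E$ in question has $\widetilde\Prob(E)\to1$.
The relative entropy of $\widetilde\Prob$ with respect to $\Prob$ is
$$\kappa=\sum_\sigma m_\sigma\Tr_\sigma\big(R_\sigma^{(N)}-1-\log R_\sigma^{(N)}\big)=-N\,\TT\log R^{(N)}+o(kN),$$
because $\TT(R^{(N)}-1)=0$.
In particular $\kappa=O(kN)$.
The entropy inequality $\log\Prob(E)\geq-(\kappa+\log2)/\widetilde\Prob(E)$ gives the claim.
\end{proof}

\subsection{The equality.}

Call a compression $\varphi$ \emph{attainable} if the von Neumann algebra generated by $\varphi(\A)$ has a trace-preserving embedding into $M_k(\C)$ when $k$ is constant, or is Connes embeddable when $k\to\infty$.

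\begin{thm}\label{thm:main}
Let $A_1,\ldots,A_n$ be as in Section~\ref{sec:prelim}, and let $k=o(N)$ be constant or tend to infinity.
For every attainable compression $\varphi$,
$$\inf_{\Ob}\limsup_{N\to\infty}\frac{\log\Prob(\varphi_N\in\Ob)}{kN}=\inf_{\Ob}\liminf_{N\to\infty}\frac{\log\Prob(\varphi_N\in\Ob)}{kN}=-\frac12\int_0^\infty\Phi^*(\varphi_t)\,dt,$$
where $\Ob$ ranges over the neighbourhoods of $\varphi$.
If $\varphi$ is not attainable, both infima are $-\infty$.
\end{thm}

\begin{proof}
Suppose every neighbourhood of $\varphi$ has positive probability for infinitely many $N$.
Then some sequence of values of $\varphi_N$ converges in law to $\varphi$.
Its ultraproduct realises that law in $\prod_\omega M_{k(N)}(\C)$, so $\varphi$ is attainable.
This proves the last assertion.

\emph{The upper bound.}
Fix a finite stage, a level $\ell$, and $t>0$, and compute $I_\ell$ in that stage.
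By Lemma~\ref{lem:forms}, the relevant Gram matrices at time $t$ have spectra in a compact subset of $(0,\infty)$ which does not depend on the compression.
Approximating the logarithm there by polynomials shows that $\varphi\mapsto I_\ell(\varphi_t)$ is a continuous function of the law.
So if $a<I_\ell(\varphi_t)$, this function exceeds $a$ on some neighbourhood $\Ob$ of $\varphi$.

For large $N$ the Gram matrices of $\varphi_N$ involved in $I_\ell$ are almost surely invertible, and Proposition~\ref{prop:diff} gives $I_\ell(\varphi_N)\geq I_\ell((\varphi_N)_t)$.
By Lemmas~\ref{lem:coeff}, \ref{lem:indep}, and~\ref{lem:wishart}(1),
$$\Prob(\varphi_N\in\Ob)\leq e^{-\theta kNa}\,\Ex\,e^{\theta kNI_\ell(\varphi_N)}\leq e^{-\theta kNa+o(kN)}.$$
Let $\theta\uparrow1$ and $a\uparrow I_\ell(\varphi_t)$.
By Theorem~\ref{thm:debruijn} and the observation after Lemma~\ref{lem:fisher}, the supremum of $I_\ell(\varphi_t)$ over $\ell$, $t$, and the stage is $i^*(\varphi)$.

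\emph{The lower bound.}
Let $\varphi$ be attainable and let $\Ob$ be a neighbourhood of it.
Choose a finite stage and a level $\ell$ such that $\Ob$ involves only elements of $\A_\ell$, and choose $t>0$ with $\varphi_t\in\Ob$.
Let $\overline R$ run over the coefficients of $\varphi_t$ of level at most $\ell$.

We claim there are matrices $R^{(N)}$ over $M_k(\C)$, one for each $\overline R$, which satisfy the hypotheses of Lemma~\ref{lem:wishart}(2) and whose entries converge jointly in law to those of the $\overline R$.
For constant $k$ we may take the $\overline R$ themselves.
For $k\to\infty$, embeddability provides norm-bounded matrix approximations to the finitely many entries.
These exist in every large dimension, since we may tensor with an identity and pad with zeros.
Assemble them into self-adjoint elements of the appropriate algebras $\B$.
Truncate their spectra to a compact subinterval of $(0,\infty)$ containing the spectra of the $\overline R$, and then normalise by $R\mapsto(\CE R)^{-1/2}R(\CE R)^{-1/2}$.
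Neither operation changes the limiting law, which proves the claim.

The reconstruction in Lemma~\ref{lem:coeff} respects convergence in law, and is uniformly norm-continuous under our spectral bounds.
Moreover $\varphi_N(x)=G(1,x)$.
So there is $\delta>0$ such that, for large $N$, we have $\varphi_N\in\Ob$ whenever each of its coefficients of level at most $\ell$ is within $\delta$ of the corresponding $R^{(N)}$.
By Lemmas~\ref{lem:indep} and~\ref{lem:wishart}(2) and Theorem~\ref{thm:debruijn},
\[\liminf_{N\to\infty}\frac{\log\Prob(\varphi_N\in\Ob)}{kN}\geq-\sum\Lambda(\overline R)=-I_\ell(\varphi_t)\geq-i^*(\varphi).\qedhere\]
\end{proof}

The space of laws is compact, by the ultraproduct argument above, so these local bounds amount to a full large deviation principle.
Varadhan's lemma then gives the limit of every multi-matrix spherical integral of sublinear rank built from the $A_i$.

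\begin{cor}
If $f$ is a continuous real function of finitely many moments, then
$$\lim_{N\to\infty}\frac1{kN}\log\Ex\,e^{kNf(\varphi_N)}=\sup\{f(\varphi)-i^*(\varphi):\varphi\text{ attainable}\}.$$
\end{cor}

\begin{rem}
For $k=\lfloor\alpha N\rfloor$, the probabilities in Theorem~\ref{thm:main} are Haar measures of sets of orbital microstates for $A_1,\ldots,A_n$ and a projection of trace $\alpha$.
The neighbourhoods in our upper bound do not depend on the sequence $k(N)$.
A diagonal argument therefore shows that the theorem also holds if one lets $N\to\infty$ first, using either the upper or the lower limit, and then lets $\alpha\to0$.
The restriction to small rank enters because the vectors indexed by $\A_\ell\otimes\C^k$ must occupy a vanishing fraction of $\C^N$.
We do not prove the existence of the limit for fixed $\alpha>0$.
\end{rem}

\end{document}
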